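\documentclass[parskip=half]{scrartcl}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\dive}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assu}[theorem]{Assumption}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{Global solutions of the van Roosbroeck system with avalanche generation and nonsmooth data}
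\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove global-in-time existence for the semiconductor equations with \emph{avalanche generation} in two and three space dimensions, with mixed boundary conditions, bounded measurable coefficients, and voltages and initial densities of any size. For Fermi--Dirac statistics with radiative or Auger recombination there is a unique global bounded solution, provided that ionization does not act at capacitive parts of the boundary. If there are no such parts, all solutions enter a fixed ball of $L^\infty$. For Boltzmann statistics no recombination is needed, and the local solution always extends to a global weak solution. The bounded solution is itself global in two dimensions, and in three dimensions if the mobilities are Lipschitz multiples of the permittivity. We do not assume $W^{1,q}$ regularity with $q>3$.
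\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, represent a semiconductor device with contacts $D\subset\partial\Omega$, remaining boundary $\Gamma$ and an interior interface $\Pi$. The densities $u=(u_1,u_2)$ of two carrier species with charges $s_1=1$, $s_2=-1$ and the electrostatic potential $\varphi$ obey the \emph{van Roosbroeck system}
\begin{subequations}\label{vR}
\begin{align}
&-\dive(\eps\nabla\varphi)=\fd+u_1-u_2 \ \text{ in }\Omega,\qquad
\varphi=\varphi^D\ \text{ on }D,\qquad
\nu\cdot\eps\nabla\varphi+\eps_\Gamma\varphi=\varphi_\Gamma\ \text{ on }\Gamma,\\
&\partial_tu_k-\dive j_k=G-R\ \text{ in }\Omega\setminus\Pi,\qquad
j_k=\mu_k\bigl(\nabla P_k(u_k)+s_ku_k\nabla\varphi\bigr),\\
&u_k=u_k^D\ \text{ on }D,\qquad \nu\cdot j_k=-R^\Sigma\ \text{ on }\Gamma,\qquad
[\nu\cdot j_k]=-R^\Sigma\ \text{ on }\Pi,\qquad u(0)=u^0 .
\end{align}
\end{subequations}
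The function $P_k$ is linear for Boltzmann statistics and grows like $u^{5/3}$ for Fermi--Dirac statistics. The terms $R$ and $R^\Sigma$ are net recombination rates, and the model case for $G$ is \emph{avalanche generation} (impact ionization),
\begin{equation}\label{ava}
G=\sum_{k=1}^2c_k|j_k|\exp\Bigl(-\frac{a_k|j_k|}{|\nabla\varphi\cdot j_k|}\Bigr).
\end{equation}
Currents create carriers, which in turn increase the currents. We ask whether this feedback can destroy the solution in finite time.

For $d=3$ and nonsmooth data, local well-posedness was proved by Disser and Rehberg~\cite{DR} and, for Boltzmann statistics by a shorter route, by Meinlschmidt and Rehberg~\cite{MR}. Both papers assume that the elliptic operators are isomorphisms from $W^{1,q}_D$ onto $W^{-1,q}_D$ for some $q>3$. This holds for many layered devices~\cite{DKR}, but typically fails where three materials share an edge. Both leave global existence open. It is regarded as out of reach in~\cite[Rem.~4.18]{MR}, and it is not expected in the generality of~\cite{DR}, because neither an energy functional nor a maximum principle is available.

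We show that~\eqref{vR} has a unique maximal bounded solution for \emph{all} bounded measurable elliptic $\eps,\mu_1,\mu_2$, and we prove the following without any smallness condition.
\begin{enumerate}[(i)]
\item \emph{Fermi--Dirac statistics} (Theorem~\ref{thm:FD}). The bounded solution is global if $R$ contains radiative or Auger recombination and ionization is confined away from the support of $\eps_\Gamma$. If $\eps_\Gamma=0$, the latter condition is void, and the densities are eventually bounded by a constant independent of $u^0$.
\item \emph{Boltzmann statistics} (Theorem~\ref{thm:B}). The free energy never blows up, and the bounded solution always extends to a global weak solution. It is itself global if $d=2$, or if $d=3$ and $\mu_k=m_k\eps$ with Lipschitz functions $m_k>0$. In the last case the classical solution of~\cite{MR} exists for all times (Corollary~\ref{cor:MR}).
\end{enumerate}
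What remains open is listed in Remark~\ref{rem:end}.

\subsubsection*{Earlier work and ideas of the proof}

For reaction terms depending only on the densities, the global theory goes back to Gajewski and Gr\"oger~\cite{GG86,GG89} and rests on the free energy. Gajewski and Skrypnik~\cite{GS03,GS05} obtained boundedness and uniqueness for statistics of Fermi--Dirac type with rough coefficients; see~\cite{HJP} for a recent three-species result. Impact ionization was included by Seidman~\cite{Seid} in smooth geometries without mixed boundary conditions. With mixed conditions, weak solutions on short time intervals were constructed in~\cite{Nau} for $d=2$ and in~\cite{Wu} for degenerate diffusion, and uniqueness was studied in~\cite{XW}. A general local theory for nonsmooth quasilinear systems is given in~\cite{GR}.

The closest global result that we know is due to He~\cite{He}. It concerns the gas discharge model of~\cite{GHL}, where the source is of Townsend type and contains no density gradients. The coefficients there are constant, the potential is $H^2$-regular, and the two diffusivities have to coincide. Without attachment and gas flow, Theorem~\ref{thm:B} removes these restrictions.

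Our argument has three steps.
\begin{itemize}
\item The free energy is not a Lyapunov functional, but it grows slowly enough. Up to dissipated terms, avalanche generation produces the amount $\int U\fh^2$, where $U$ is the total density and $\fh$ a chemical potential. For Boltzmann statistics this exceeds the entropy by one logarithm only. For Fermi--Dirac statistics it is $\int U^{7/3}$, whereas repulsion and recombination together dissipate $\int U^{8/3}$.
\item The source of each equation contains the gradient of the \emph{other} density, which is little better than square integrable. We obtain $L^\infty$ bounds by an iteration with a weight whose own evolution dissipates this gradient.
\item A similar weight gives uniqueness, again without higher integrability of gradients.
\end{itemize}
Several tools are borrowed. Expanding the dissipation with the help of the Poisson equation, and using H\"older continuity of $\varphi$ in place of integrability of $\nabla\varphi$, are devices of~\cite{GS03,GS05}. The sign of the drift terms for $\mu_k=m_k\eps$ is exploited as in~\cite{GG86}. Weights of small oscillation are classical for equations with quadratic gradient terms~\cite{LSU}, and the iteration scheme is that of Alikakos~\cite{Al}.

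\subsection*{Outline}

Section~\ref{sec:prelim} fixes the geometry and provides a form bound for the electric field. Section~\ref{sec:bound} contains the $L^\infty$ estimate, stated for a general system of differential inequalities. In Section~\ref{sec:vR} we apply it to~\eqref{vR}, estimate the free energy and prove the main theorems.

\section{Preliminaries}\label{sec:prelim}

All functions are real. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, and integrals without a domain are over $\Omega$. The positive constants $c,C,N$ may change from line to line. A matrix is \emph{$\Lambda$-elliptic} if it is symmetric with eigenvalues in $[\Lambda^{-1},\Lambda]$. A measurable matrix function is \emph{elliptic} if it is $\Lambda$-elliptic a.e.\ for some $\Lambda$.

\subsection{Assumptions}

\begin{assu}[Geometry]
The set $\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded Lipschitz domain. The set $D\subseteq\partial\Omega$ is closed and has positive surface measure, $\Gamma=\partial\Omega\setminus D$, and $\Omega\cup\Gamma$ is regular in the sense of Gr\"oger~\cite{Gr}. The interface $\Pi\subset\Omega$ is empty or a Lipschitz surface which is a $(d-1)$-set. We put $\Sigma=\Gamma\cup\Pi$.
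\end{assu}

\subsection{Function spaces}

Let $H^1=W^{1,2}(\Omega)$, $V=W^{1,2}_D(\Omega)$ and $W^{-1,q}_D=W^{1,q'}_D(\Omega)^*$. Poincar\'e's inequality holds on $V$. There is $\kappa\in(0,1)$ such that, for $w\in H^1$ and $q>d$,
\begin{gather}
\|w\|_6\le C\|w\|_{H^1},\qquad \|w\|_{L^3(\Sigma)}\le C\|w\|_{H^1}^{1-\kappa}\|w\|_2^{\kappa},\label{sob}\\
\|gw\|_2\le C\|g\|_q\|w\|_{H^1}^{d/q}\|w\|_2^{1-d/q}.\label{gn}
\end{gather}
The spaces $L^2(\Omega)$ and $L^3(\Sigma)$ embed into $W^{-1,4}_D$. If $r>d/2$, then $L^r(\Omega)$ embeds into $W^{-1,q}_D$ for some $q>d$. Every $f\in W^{-1,q}_D$ can be written as
\begin{equation}\label{rep}
\langle f,\phi\rangle=\int f_0\phi+F\cdot\nabla\phi,\qquad g\coloneqq|f_0|+|F|,\qquad\|g\|_q\le C\|f\|_{W^{-1,q}_D}.
\end{equation}

We denote by $\cW$ the set of functions $v$ with $v-v^D\in L^2(0,T;V)\cap H^1(0,T;V^*)$ for some Lipschitz function $v^D$ on $[0,T]\times\overline\Omega$. We often use the following standard chain rule, which is proved by mollification in time. Let $v\in\cW^l$ be bounded. Let $\Psi(t,x,y)$ be $C^1$ in $(t,y)$, with $\Psi$ and $\nabla_y\Psi$ Lipschitz on bounded sets and $\nabla_y\Psi(t,x,v^D(t,x))=0$ for $x\in D$. Then $\int\Psi(t,x,v)$ is absolutely continuous in $t$, with derivative $\int\partial_t\Psi+\sum_i\langle\partial_tv_i,\partial_{y_i}\Psi\rangle$.

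\subsection{Operators}

We need the De Giorgi--Nash theorem for mixed boundary conditions.

\begin{proposition}[\cite{Gri}]\label{prop:holder}
Let $A$ be elliptic on $(0,T)\times\Omega$, $q>d$ and $f\in L^\infty(0,T;W^{-1,q}_D)$. Then the solution $z\in L^2(0,T;V)\cap H^1(0,T;V^*)$ of $\partial_tz-\nabla\cdot A\nabla z=f$, $z(0)=0$, is H\"older continuous on $[0,T]\times\overline\Omega$, with an exponent independent of $f$.
\end{proposition}

The result of~\cite{Gri} allows a larger Morrey class of data and is stated for $d\ge3$. The case $d=2$ follows by adding a dummy variable; see also~\cite{MR16}. For Lipschitz Dirichlet data and a compatible continuous initial value, the solution is still continuous on $[0,T]\times\overline\Omega$. To see this, approximate the initial value uniformly by compatible Lipschitz functions and use the maximum principle.

From now on, $\eps$ is elliptic and $0\le\eps_\Gamma\in L^\infty(\Gamma)$. The Poisson operator
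\[
\langle L\psi,\phi\rangle=\int\eps\nabla\psi\cdot\nabla\phi+\int_\Gamma\eps_\Gamma\psi\phi
\]
is an isomorphism from $V$ onto $V^*$. The next lemma is our substitute for $W^{1,q}$ regularity.

\begin{lemma}\label{lem:field}
Let $q>d$. There is $\alpha\in(0,1)$ such that
\[
\|w\,\nabla L^{-1}f\|_2\le C\|f\|_{W^{-1,q}_D}\|w\|_{H^1}^{1-\alpha}\|w\|_2^\alpha\qquad(f\in W^{-1,q}_D,\ w\in V).
\]
\end{lemma}

\begin{proof}
We may assume that $q\le4$ and $\|f\|_{W^{-1,q}_D}\le1$. Let $\psi=L^{-1}f$. By~\eqref{sob} we can move the Robin term to the right-hand side, so $-\nabla\cdot\eps\nabla\psi=\tilde f$ with $\|\tilde f\|_{W^{-1,q}_D}\le C$. Proposition~\ref{prop:holder}, applied to $z=t\psi$, and the closed graph theorem give $\|\psi\|_{C^\alpha(\overline\Omega)}\le C$ for some $\alpha\in(0,1-d/q]$. By extension and mollification we find, for each $l\in(0,1]$, a smooth $\bar\psi$ with $|\psi-\bar\psi|\le Cl^\alpha$ and $|\nabla\bar\psi|\le Cl^{\alpha-1}$.

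Let $w\in V$ be smooth and nonzero, and represent $\tilde f$ as in~\eqref{rep}. Testing with $(\psi-\bar\psi)w^2$ and using Young's inequality, we obtain
\[
\|w\nabla\psi\|_2^2\le C\bigl(l^{2\alpha}\|\nabla w\|_2^2+l^{2\alpha-2}\|w\|_2^2+\|gw\|_2^2\bigr).
\]
Now choose $l=\|w\|_2/\|w\|_{H^1}$, apply~\eqref{gn}, and conclude by density.
\end{proof}

\section{Boundedness for systems coupled through gradients}\label{sec:bound}

\begin{definition}
A measurable function $\fe\ge1$ on $(0,T)\times\Omega$ is \emph{$(\Lambda,\alpha)$-admissible} if, for a.e.\ $t$, we have $\|\fe(t)\|_2\le\Lambda$ and $\|\fe(t)w\|_2\le\Lambda\|w\|_{H^1}^{1-\alpha}\|w\|_2^\alpha$ for all $w\in V$.
\end{definition}

For such $\fe$, interpolation of $L^2$ between $L^1$ and $L^6$, \eqref{sob} and Young's inequality give
\begin{equation}\label{form}
\int\fe^2w^2+\int_\Sigma w^2\le\delta\|\nabla w\|_2^2+C\delta^{-N}\|w\|_1^2\qquad(w\in V,\ 0<\delta<1).
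\end{equation}

The following theorem turns smallness in $L^1$ into smallness in $L^\infty$. It makes no quantitative assumption on the gradient term $\fp$. We only need to know that $\fp$ comes from bounded subsolutions.

\begin{theorem}\label{thm:bound}
Let $\Lambda\ge1$ and $\alpha,\vartheta\in(0,1)$. There is $\eta>0$, depending only on these numbers and the geometry, and not on $T$, with the following property. Suppose that
\begin{itemize}
\item $v_1,v_2,z\in\cW$ are bounded, $0\le v_k\le1$, $z\le1$, $z(0)\le0$, and $z^D\le0$ on $D$,
\item $p_k\in C^1([0,1])$ satisfy $0\le p_k\le\Lambda p_k'\le\Lambda^2$,
\item $\mu_1,\mu_2$ are $\Lambda$-elliptic, $A$ is bounded and is $\Lambda$-elliptic on $\{z>0\}$, and $\fe$ is $(\Lambda,\alpha)$-admissible.
\end{itemize}
Put $\fp=|\nabla p_1(v_1)|+|\nabla p_2(v_2)|$ and
\[
\ell(\phi)=\Lambda\int\bigl(\fe|\nabla\phi|+(\fe+\fp)\phi\bigr)+\Lambda\int_\Sigma\phi .
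\]
Assume that, for a.e.\ $t$ and all $0\le\phi\in V$,
\begin{align}
\langle\partial_tv_k,\phi\rangle+\int\mu_k\nabla p_k(v_k)\cdot\nabla\phi&\le\ell(\phi)\qquad(k=1,2),\label{ineq-v}\\
\langle\partial_tz,\phi\rangle+\int A\nabla z\cdot\nabla\phi&\le\ell(\phi).\label{ineq-z}
\end{align}
If $\sup_t\|z_+(t)\|_1\le\eta$, then $z\le\vartheta$.
\end{theorem}

\begin{proof}
Let $w=z_+$ and $n\ge4$. For $0<\lambda\le1/(2\Lambda^2)$ define the weight
\[
\omega=1+\lambda\sum_{k=1}^2\int_0^{v_k}p_k(y)\,\mathrm dy .
\]
Then $1\le\omega\le2$, and $|\nabla\omega|\le\lambda\Lambda\fp$ because $p_k\le\Lambda p_k'$. By the chain rule,
\[
\ddt\int w^n\omega=\langle\partial_tz,nw^{n-1}\omega\rangle+\lambda\sum_k\langle\partial_tv_k,w^np_k(v_k)\rangle .
\]
All test functions here are nonnegative, so~\eqref{ineq-v} and~\eqref{ineq-z} apply. Set
\[
X=\|nw^{n/2-1}\nabla w\|_2,\qquad Y=\|w^{n/2}\fp\|_2,\qquad Z^2=n^2\Bigl(\int\fe^2w^{n-2}+\int_\Sigma w^{n-2}\Bigr).
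\]
The principal part of~\eqref{ineq-z} contributes at most $-cX^2+C\lambda XY$, and those of~\eqref{ineq-v} at most $-c\lambda Y^2+C\lambda XY$. Since $w\le1\le\fe$, all terms coming from $\ell$ are bounded by $CZ(X+Y+Z)$. These constants depend neither on $n$ nor on $\lambda$. We fix $\lambda$ so small that the terms $\lambda XY$ can be absorbed, and arrive at
\[
\ddt\int w^n\omega+cX^2\le CZ^2 .
\]

With $\vartheta_0=\vartheta/2$ we have $w^{n-2}\le\vartheta_0^{-2}(w^n+\vartheta_0^n)$. We apply~\eqref{form} to $w^{n/2}$, with $\delta$ a small multiple of $\vartheta_0^2n^{-2}$. Since $X=2\|\nabla w^{n/2}\|_2$, Poincar\'e's inequality gives
\[
\ddt\int w^n\omega+c\int w^n\omega\le Cn^N\bigl(\|w\|_{n/2}^n+\vartheta_0^n\bigr).
\]
As $w(0)=0$, the numbers $y_n=\max\{\vartheta_0,\sup_t\|w(t)\|_n\}$ satisfy $y_n\le(Cn^N)^{1/n}y_{n/2}$, with $C\ge1$ independent of $T$. Choose $n_0\ge2$ so large that the product of these factors over $n=2n_0,4n_0,\dots$ is at most $2$, and put $\eta=\vartheta_0^{n_0}$. Then $y_{n_0}=\vartheta_0$, because $w^{n_0}\le w$. Hence $w\le2\vartheta_0=\vartheta$.
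\end{proof}

\section{The van Roosbroeck system with avalanche generation}\label{sec:vR}

We use the abbreviations
\[
U=1+u_1+u_2,\qquad\underline u=\min\{u_1,u_2\},\qquad\rho=u_1-u_2 .
\]
The signs in~\eqref{vR} are the physical ones: like charges repel, and recombination removes carriers. This is irrelevant for the local theory in~\cite{MR}, but essential here.

\subsection{Assumptions}

Assumptions~\ref{a:data}--\ref{a:reac} are in force throughout.

\begin{assu}[Data]\label{a:data}
The matrix functions $\mu_1,\mu_2$ on $\Omega$ are elliptic. For some $q\in(d,4]$,
\[
\fd\in W^{1,\infty}(\R_+;W^{-1,q}_D),\quad\varphi^D\in W^{1,\infty}(\R_+;W^{1,\infty}(\Omega)),\quad\varphi_\Gamma\in W^{1,\infty}(\R_+;L^3(\Gamma)).
\]
The functions $u_k^D\ge0$ are Lipschitz on $\overline\Omega$ and independent of time. The initial values $u_k^0\ge0$ are continuous on $\overline\Omega$ and equal $u_k^D$ on $D$.
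\end{assu}

\begin{assu}[Statistics]
We have $P_k\in C^2([0,\infty))$ and $P_k(0)=0$, and one of the following holds:
\begin{enumerate}
\item[(B)] $P_k(y)=\theta_ky$ with constants $\theta_k>0$,
\item[(F)] $c(1+y)^{2/3}\le P_k'(y)\le C(1+y)^{2/3}$.
\end{enumerate}
\end{assu}

Boltzmann statistics is case (B). Fermi--Dirac statistics, $u_k=N_k\mathcal F_{1/2}(\chi_k)$ with $P_k'=\mathcal F_{1/2}(\chi_k)/\mathcal F_{-1/2}(\chi_k)$, satisfies (F); cf.~\cite{HJP}.

\begin{assu}[Reaction terms]\label{a:reac}
All reaction terms are measurable in $x$, and the following bounds are uniform in $x$.
\begin{enumerate}[(i)]
\item The functions $R(x,u)$ and $R^\Sigma(x,u)$ are bounded and Lipschitz on bounded sets of $u\in[0,\infty)^2$, and they are nonpositive if $u_1u_2=0$. For some $r_0\ge0$,
\[
R\ge r_0\underline u^2-CU,\qquad R^\Sigma\ge-C/U .
\]
\item The function $G(x,u,e,j)$, evaluated at $e=\nabla\varphi$ and $j=(j_1,j_2)$, satisfies
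\begin{equation}\label{G-growth}
0\le G\le C(|j|+\beta U|e|),
\end{equation}
where either $\beta=0$, or $\beta=1$ and $\eps_\Gamma=0$. If $u,\tilde u$ range over a bounded set, then
\begin{multline}\label{G-lip}
|G(x,u,e,j)-G(x,\tilde u,\tilde e,\tilde j)|\le C(1+|e|+|\tilde e|)\bigl(|j-\tilde j|+|u-\tilde u|\bigr)\\+C(1+|\tilde j|)\bigl(|e-\tilde e|+|u-\tilde u|\bigr).
\end{multline}
\end{enumerate}
\end{assu}

\begin{rem}
Shockley--Read--Hall recombination is admissible in the bulk and on $\Sigma$. The radiative rate $b(u_1u_2-n_i^2)$ and the Auger rate $(b_1u_1+b_2u_2)(u_1u_2-n_i^2)$ give $r_0>0$ if $b$, respectively $b_1+b_2$, has a positive lower bound. The usual Fermi--Dirac correction factors in $n_i^2$ do not change this.

The law~\eqref{ava}, with bounded $c_k\ge0$ and $a_k\ge c$, satisfies (ii) with $\beta=0$. Indeed, $y\mapsto\exp(-a_k/y)$ is bounded and Lipschitz on $[0,\infty)$, and $\bigl|j/|j|-\tilde j/|\tilde j|\bigr|\le2|j-\tilde j|/|j|$; cf.~\cite{DR}. The Townsend source $c\,u_2|e|\exp(-a/|e|)$ satisfies (ii) with $\beta=1$.
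\end{rem}

\subsection{Existence and uniqueness of bounded solutions}

Define $\ff\in W^{1,\infty}(\R_+;W^{-1,q}_D)$ by
\[
\langle\ff,\phi\rangle=\langle\fd,\phi\rangle+\int_\Gamma(\varphi_\Gamma-\eps_\Gamma\varphi^D)\phi-\int\eps\nabla\varphi^D\cdot\nabla\phi .
\]
The Poisson equation then reads
\begin{equation}\label{poisson}
\varphi=\varphi^D+\psi,\qquad L\psi=\ff+\rho .
\end{equation}

\begin{definition}[Solution concept]
A \emph{bounded solution} on $[0,T]$ is a bounded nonnegative $u\in\cW^2$ with Dirichlet data $u^D$ and $u(0)=u^0$ such that, with $\varphi$ given by~\eqref{poisson},
\begin{equation}\label{weak}
\langle\partial_tu_k,\phi\rangle+\int j_k\cdot\nabla\phi=\int(G-R)\phi-\int_\Sigma R^\Sigma\phi\qquad(\phi\in V,\ \text{a.e.\ }t,\ k=1,2).
\end{equation}
\end{definition}

By Lemma~\ref{lem:field}, the function $\fe=1+|\nabla\varphi|$ is admissible, with constants depending only on the data, on $r>d/2$ and on $\sup_t\|\rho\|_r$. Consequently, if $u_k\le M$, then $v_k=u_k/M$ and $p_k(y)=P_k(My)/M$ satisfy~\eqref{ineq-v} with $\Lambda$ depending on $M$. We write $T_n$ for the projection of $\R^d$ onto the closed ball of radius $n$.

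\begin{lemma}\label{lem:cont}
Every bounded solution is continuous on $[0,T]\times\overline\Omega$.
\end{lemma}

\begin{proof}
Fix $k$ and put $A=P_k'(u_k)\mu_k$. We regard~\eqref{weak} as a linear equation with principal part $A$, all other terms being given. Let $u_k^n$ solve this equation with $\nabla\varphi$ replaced by $T_n\nabla\varphi$ in the drift, and $G$ by $\min\{G,n\}$. By Proposition~\ref{prop:holder}, $u_k^n$ is continuous. The difference $z^n=u_k-u_k^n$ has zero initial and Dirichlet data and solves
\[
\partial_tz^n-\nabla\cdot A\nabla z^n=\nabla\cdot\bigl(s_ku_k\mu_k(\nabla\varphi-T_n\nabla\varphi)\bigr)+(G-n)_+ .
\]
Thus $z^n\to0$ in $C([0,T];L^2)$. With $B_n=\max\{1,\sup|z^n|\}$, the functions $\pm z^n/B_n$ satisfy~\eqref{ineq-z} with $\Lambda$ independent of $n$. For any $\vartheta\in(0,1)$, Theorem~\ref{thm:bound} gives $|z^n|\le\vartheta B_n$ for large $n$. This forces $B_n=1$, so $z^n\to0$ uniformly.
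\end{proof}

\begin{proposition}[Uniqueness]\label{prop:uniq}
Two bounded solutions on $[0,T]$ with the same data coincide.
\end{proposition}

\begin{proof}
Let $u,\tilde u$ be the solutions. Put $w=u-\tilde u$, $\xi=\varphi-\tilde\varphi$, $\fe=1+|\nabla\varphi|+|\nabla\tilde\varphi|$, $\fp=|\nabla\tilde u|$ and
\[
X=\|\nabla w\|_2,\qquad Y=\|\fp w\|_2,\qquad Z^2=\|\fe w\|_2^2+\|w\|_{L^2(\Sigma)}^2+\|\nabla\xi\|_2^2 .
\]
Since $\|\nabla\xi\|_2\le C\|w\|_2$, \eqref{form} gives $Z^2\le\delta X^2+C_\delta\|w\|_2^2$. Moreover, $|\tilde j|+\tilde G\le C(\fp+\fe)$ and
\[
j_k-\tilde j_k=P_k'(u_k)\mu_k\nabla w_k+r_k,\qquad\|r_k\|_2\le C(Y+Z).
\]
By~\eqref{G-lip}, it follows that $\int|G-\tilde G||w|\le CZ(X+Y+Z)$.

Let $\lambda\ge1$. By Lemma~\ref{lem:cont} there is a smooth $\bar u$ such that $y=\tilde u-\bar u$ satisfies $|y|\le1/\lambda$. The weight $\omega=1+\lambda|y|^2$ obeys $1\le\omega\le2$ and $|\nabla\omega|\le2\fp+C_\lambda$. By the chain rule,
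\[
\frac12\ddt\int|w|^2\omega=\sum_k\langle\partial_tw_k,w_k\omega\rangle+\lambda\sum_k\langle\partial_t\tilde u_k,|w|^2y_k\rangle-\lambda\int|w|^2y\cdot\partial_t\bar u .
\]
Below, $c$ and $C$ do not depend on $\lambda$. The first sum is at most
\[
-cX^2+C(XY+Y^2)+C_\lambda Z(X+Y+Z).
\]
In the second sum we use $\sum_k\tilde j_k\cdot\nabla y_k\ge c\fp^2-C_\lambda\fe(\fp+\fe)$ and $\lambda|y|\le1$. This bounds it by
\[
-c\lambda Y^2+CXY+C_\lambda Z(X+Y+Z).
\]
The last term is at most $C_\lambda Z^2$. For large $\lambda$ we obtain $\ddt\int|w|^2\omega+cX^2\le C_\lambda Z^2$. Hence $\ddt\int|w|^2\omega\le C_\lambda\|w\|_2^2$, and Gronwall's lemma gives $w=0$.
\end{proof}

\begin{proposition}[Local existence]\label{prop:loc}
There is a unique maximal bounded solution on an interval $[0,T_{\max})$, that is, one which is a bounded solution on every $[0,T]$ with $T<T_{\max}$. If $T_{\max}<\infty$, then $\|u(t)\|_\infty$ is unbounded on $[0,T_{\max})$.
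\end{proposition}

\begin{proof}
Let $M\ge1$ be such that $u_k^0,u_k^D\le M/2$. By Lemma~\ref{lem:cont} and Proposition~\ref{prop:uniq}, it suffices to construct a solution on an interval whose length depends only on $M$. (The bounds on the data do not depend on the starting time.)

We first record a compactness property. Let $u^i$ be bounded in $\cW$, with fixed initial and Dirichlet data, and let $\partial_tu^i-\nabla\cdot(A^i\nabla u^i+b^i)=f^i$. Assume that the $A^i$ are uniformly elliptic and converge a.e., that $b^i$ converges in $L^2$, and that $f^i$ consists of bulk and surface terms bounded in $L^2$. Then a subsequence converges strongly in $L^2(0,T;H^1)$. Indeed, by the Aubin--Lions lemma a subsequence converges to some $u$, weakly in $\cW$ and strongly in $L^2$ on $(0,T)\times\Omega$ and on $(0,T)\times\Sigma$. Testing with $u^i-u$ then shows that $\iint A^i\nabla(u^i-u)\cdot\nabla(u^i-u)\to0$.

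Now fix $n$ and write $[y]=\min\{y_+,M\}$. Given $v\in L^2(0,1;H^1)^2$, define $\varphi$ by~\eqref{poisson} with $\rho=[v_1]-[v_2]$, and put
\[
A_k=P_k'([v_k])\mu_k,\qquad b_k=s_k[v_k]\mu_kT_n\nabla\varphi,\qquad j_k=A_k\nabla v_k+b_k .
\]
Let $\mathcal Sv=u$ solve the linear version of~\eqref{weak} with flux $A_k\nabla u_k+b_k$ and with the terms $\min\{G([v],\nabla\varphi,j),n\}$, $R([v])$ and $R^\Sigma([v])$. The range of $\mathcal S$ lies in a ball of $\cW^2$. On this ball, $\mathcal S$ is continuous and compact for the topology of $L^2(0,1;H^1)^2$, by the property above. Schauder's theorem gives a fixed point $u^n$. It is continuous by Proposition~\ref{prop:holder}. Testing with its negative part shows that $u^n\ge0$.

Let $t_n\le1$ be maximal such that $u^n_k\le M$ on $[0,t_n]$ for $k=1,2$. Testing with $u^n_k-u_k^D$ bounds $\nabla u^n$ and $j^n$ in $L^2((0,t_n)\times\Omega)$, independently of $n$. Testing with $(u_k^n-M/2)_+$ then gives
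\[
\|(u_k^n(t)-M/2)_+\|_2^2\le C_M\sqrt t\qquad(t\le t_n).
\]
Theorem~\ref{thm:bound} applies to $v_k=u^n_k/M$ and $z=v_k-1/2$, with $\vartheta=1/4$ and constants independent of $n$. It yields $T_0=T_0(M)\in(0,1]$ such that $u_k^n\le3M/4$ up to time $\min\{t_n,T_0\}$. Hence $t_n\ge T_0$. By the compactness property, a subsequence of $u^n$ converges in $L^2(0,T_0;H^1)^2$. The limit is a bounded solution.
\end{proof}

In the next statement it matters that $M_*$ is independent of the size of the solution, although the diffusion coefficient is unbounded in case (F).

\begin{proposition}[$L^\infty$ bound]\label{prop:sup}
Let $r>d/2$ and $K>0$. There is $M_*$, independent of $u^0$, $t_0$ and $T$, with the following property. Let $u$ be a bounded solution with $\|u\|_1+\|\rho\|_r\le K$ on $[t_0,T]$.
\begin{enumerate}[(i)]
\item On $[t_0,T]$ we have $u_k\le\max\{M_*,2\|u_1(t_0)\|_\infty,2\|u_2(t_0)\|_\infty\}$.
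\item If $M\ge M_*$ and $u_1,u_2\le M$ on $[t_0,T]$, then $u_1,u_2\le3M/4$ on $[t_0+1,T]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M\ge1$ be such that $u_k\le M$ on $[t_0,T]$ and $u_k^D\le M/2$. Put $a=1$ in case (B) and $a=M^{2/3}$ in case (F). We pass to the time $\tau=a(t-t_0)$ and set
\[
v_k=\frac{u_k}M,\qquad p_k(y)=\frac{P_k(My)}{Ma}.
\]
Then $p_k\le Cp_k'\le C$ on $[0,1]$ and $p_k'\ge c$ on $[1/2,1]$, uniformly in $M$. We divide~\eqref{weak} by $Ma$. The drift becomes bounded by $C\fe$, where $\fe=1+|\nabla\varphi|$, the generation by $C(\fp+\fe)$, and $-R$ and $-R^\Sigma$ are bounded from above by $C$. So~\eqref{ineq-v} holds with $\Lambda$ and $\alpha$ depending only on $K$, $r$ and the data.

Let $z=v_k-1/2-b(\tau)$, where $b=0$ if $u_1(t_0),u_2(t_0)\le M/2$, and $b=(1-\tau)_+/2$ otherwise. Then~\eqref{ineq-z} holds with $A=p_k'(v_k)\mu_k$, which is uniformly elliptic on $\{z>0\}$. Since $\|z_+\|_1\le K/M$, Theorem~\ref{thm:bound} gives $z\le1/4$ once $M\ge M_*$. This proves (ii). If (i) failed, we could take $M=\max_k\sup u_k$ and $b=0$, and would get $M\le3M/4$.
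\end{proof}

\subsection{The free energy}

Let $u$ be a bounded solution. We use the regularized chemical potentials
\[
h_k(y)=\int_0^y\frac{P_k'(s)}{1+s}\,\mathrm ds,\qquad\fh=h_1(u_1)+h_2(u_2)\ge0,
\]
and define
\begin{gather*}
\cE=1+\frac12\langle L\psi,\psi\rangle+\sum_k\int\int_{u_k^D}^{u_k}\bigl(h_k(y)-h_k(u_k^D)\bigr)\,\mathrm dy\,\mathrm dx,\\
\cD=\sum_k\int\frac{|j_k|^2}{1+u_k},\qquad\cR=\int R_+\fh+\int_\Sigma R_+^\Sigma\fh .
\end{gather*}
The functions $h_1$ and $h_2$ are comparable and satisfy
\begin{equation}\label{h-prop}
c\log(1+y)\le h_k(y)\le Cy,\qquad yh_k'(y)\le C(1+h_k(y)).
\end{equation}
The last inequality makes $1+h_k$ a doubling function. Therefore
\begin{equation}\label{E-eq}
c\,\cE\le\|\nabla\psi\|_2^2+\int U(1+\fh)\le C\cE .
\end{equation}
In case (F), $1+\fh$ is comparable to $U^{2/3}$.

\begin{lemma}\label{lem:energy}
For every $\delta>0$ and a.e.\ $t$,
\[
\cE'+c(\cD+\cR)\le C\cE+\delta\beta\int_{\{G>0\}}U|\nabla\psi|^2+C_\delta\int_{\{G>0\}}U\fh^2 .
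\]
\end{lemma}

\begin{proof}
Let $\phi_k=h_k(u_k)-h_k(u_k^D)+s_k\psi\in V$. The chain rule and~\eqref{poisson} give
\[
\cE'=\sum_k\langle\partial_tu_k,\phi_k\rangle+\langle\partial_t\ff,\psi\rangle,
\]
and the last term is at most $C\cE$. We have
\[
\nabla\phi_k=\frac{\mu_k^{-1}j_k+s_k\nabla\varphi}{1+u_k}-\nabla\bigl(h_k(u_k^D)+s_k\varphi^D\bigr),
\]
where the last gradient is bounded. Hence $\sum_k\int j_k\cdot\nabla\phi_k\ge c\cD-C\cE$.

The reaction terms are multiplied by $\phi_1+\phi_2=\fh-\fh^D$, where $\fh^D=\sum_kh_k(u_k^D)\ge0$. The potential has cancelled. On the set where $\fh\le2\sup\fh^D$, the densities are bounded by a fixed constant. Elsewhere $\fh/2\le\fh-\fh^D\le\fh$. Thus
\[
-R(\fh-\fh^D)\le C+CU\fh-\tfrac12R_+\fh,\qquad-R^\Sigma(\fh-\fh^D)\le C-\tfrac12R^\Sigma_+\fh .
\]
Finally, $G(\fh-\fh^D)\le G\fh\le C\bigl(|j|+\beta U|\nabla\psi|+U\bigr)\fh$. We apply Young's inequality on $\{G>0\}$ to the first two summands and~\eqref{E-eq} to the third.
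\end{proof}

For Fermi--Dirac statistics we need one more hypothesis.

\begin{assu}\label{a:FD}
We have $r_0>0$, and there is a Lipschitz function $\zeta\colon\overline\Omega\to[0,1]$ such that $\zeta\eps_\Gamma=0$ on $\Gamma$ and $G(x,\cdot)=0$ whenever $\zeta(x)<1$. If $\eps_\Gamma=0$, we take $\zeta=1$.
\end{assu}

The next lemma extracts information on the densities from $\cD$. No relation between $\mu_k$ and $\eps$ is required.

\begin{lemma}\label{lem:diss}
\begin{enumerate}[(i)]
\item There is $N\ge1$, with $N=1$ if $\eps_\Gamma=0$, such that
\[
\|\sqrt U\|_{H^1}^2+\|\rho\|_2^2+\sum_k\int\Bigl(\frac{|\nabla u_k|^2}{1+u_k}+\frac{1+u_k}{P_k'(u_k)}|\nabla\psi|^2\Bigr)\le C(\cD+\cE^N).
\]
\item In case \textup{(F)}, under Assumption~\ref{a:FD},
\[
\int\zeta^{16}\bigl(U^{8/3}+U|\nabla\psi|^2\bigr)\le C(\cD+\cR+\cE).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) let $\pi_k(y)=y$, $m=1$ and $\zeta=1$. For (ii) let $\pi_k=P_k$ and $m=5/3$. Put $\pi=\pi_1(u_1)-\pi_2(u_2)$ and $\gamma_k=\pi_k'(u_k)/P_k'(u_k)\le C$, and set
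\[
S_1=\sum_k\frac{|\nabla\pi_k(u_k)|^2}{1+u_k},\qquad S_2=\sum_k\gamma_k(1+u_k)|\nabla\psi|^2 .
\]
Then $|\pi|\le CU^m$, $|\nabla\pi|^2\le CUS_1$ and $|\nabla\sqrt U|^2\le CS_1$. The vector fields
\[
J_k=\nabla P_k(u_k)+s_k(1+u_k)\nabla\psi=\mu_k^{-1}j_k+s_k\nabla\psi-s_ku_k\nabla\varphi^D
\]
satisfy $\int|J_k|^2/(1+u_k)\le C(\cD+\cE)$. Expanding $\sum_k\gamma_k\,\eps J_k\cdot J_k/(1+u_k)$, we find
\begin{equation}\label{expand}
\int\zeta^{16}\bigl(cS_1+cS_2+2\eps\nabla\psi\cdot\nabla\pi\bigr)\le C(\cD+\cE).
\end{equation}
We test~\eqref{poisson} with $\zeta^{16}(\pi-\pi^D)$, where $\pi^D$ is the value of $\pi$ at $u^D$, and represent $\ff$ as in~\eqref{rep}. All terms containing $\pi^D$ are bounded by $C\cE$. So
\[
\int\zeta^{16}\eps\nabla\psi\cdot\nabla\pi\ge\int\zeta^{16}\rho\pi-C(\cE+I_1+I_2+I_3),
\]
where
\[
I_1=\int g\bigl(\zeta^{16}|\nabla\pi|+\zeta^{15}U^m\bigr),\quad
I_2=\int\zeta^{15}|\nabla\zeta|U^m|\nabla\psi|,\quad
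I_3=\int_\Gamma\eps_\Gamma\zeta^{16}U^m|\psi| .
\]
By Young's inequality,
\[
I_1\le\delta\int\zeta^{16}S_1+C_\delta\|g\zeta^8\sqrt U\|_2^2+\int\zeta^{14}U^{2m-1}.
\]
By~\eqref{gn}, the middle term is at most $\delta\int\zeta^{16}S_1+C_\delta\cE$. The integral $I_2$ vanishes in case (i). In case (ii) we have $\gamma_k=1$, so $I_2\le\delta\int\zeta^{16}S_2+C_\delta\int\zeta^{14}U^{2m-1}$. Inserting all this into~\eqref{expand} gives
\begin{equation}\label{master}
\int\zeta^{16}(cS_1+cS_2+2\rho\pi)\le C\Bigl(\cD+\cE+I_3+\int\zeta^{14}U^{2m-1}\Bigr).
\end{equation}

In case (i), $\rho\pi=\rho^2$ and $\int U^{2m-1}\le C\cE$. Furthermore, by~\eqref{sob},
\[
I_3\le C\|\psi\|_{L^3(\Gamma)}\|\sqrt U\|_{L^3(\Gamma)}^2\le C\cE^{1/2+\kappa}\|\sqrt U\|_{H^1}^{2-2\kappa}\le\delta\|\sqrt U\|_{H^1}^2+C_\delta\cE^N .
\]
This proves (i), since $I_3=0$ if $\eps_\Gamma=0$.

In case (ii), $I_3=0$. If the larger density exceeds $1+\underline u$ by a sufficiently large fixed factor, then $\rho\pi\ge cU^{8/3}$. Otherwise $|\rho\pi|+U^{8/3}\le C(1+\underline u)^{8/3}$. Hence $\rho\pi\ge cU^{8/3}-C(1+\underline u^{8/3})$ everywhere. Since $r_0>0$,
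\[
\int\underline u^{8/3}\le C\int(1+\underline u^2\fh)\le C(\cR+\cE).
\]
The last integrand in~\eqref{master} is $(\zeta^{16}U^{8/3})^{7/8}$, so it can be absorbed.
\end{proof}

\begin{proposition}[Growth of the free energy]\label{prop:E}
\begin{enumerate}[(i)]
\item In case \textup{(B)}, $\cE'+c(\cD+\cR)\le C\cE(1+\log\cE)$.
\item In case \textup{(F)}, under Assumption~\ref{a:FD}, $\cE'\le C\cE$. If $\eps_\Gamma=0$, then $\cE'+c\,\cE^{4/3}\le C$.
\end{enumerate}
The constants do not depend on $u^0$.
\end{proposition}

\begin{proof}
(i) On $\{G>0\}$ we have $P_k'=\theta_k$ and $\fh\le C\log U$. If $\beta=1$, then $\eps_\Gamma=0$, and Lemma~\ref{lem:diss}(i) allows us to fix $\delta$ so that the $\beta$-term in Lemma~\ref{lem:energy} is absorbed, up to $C\cE$. It remains to bound $\int U\log^2U$. By H\"older's inequality, \eqref{sob} and Lemma~\ref{lem:diss}(i),
\[
\int U^{5/3}\le\|U\|_1^{2/3}\|U\|_3\le C\cE(\cD+\cE^N).
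\]
Splitting the integral at the level $U=\lambda>1$, we get
\[
\int U\log^2U\le\log\lambda\int U\log U+C\lambda^{-1/3}\int U^{5/3}\le C\cE\log\lambda+C\lambda^{-1/3}\cE(\cD+\cE^N).
\]
With $\lambda=(K\cE^{N+1})^3$, the right-hand side is at most $C\cE\log(K\cE)+CK^{-1}(\cD+1)$. We take $K$ large.

(ii) On $\{G>0\}$ we have $\zeta=1$ and $U\fh^2\le CU^{7/3}\le\delta'U^{8/3}+C_{\delta'}$. We choose first $\delta$ and then $\delta'$ small. Lemmas~\ref{lem:energy} and~\ref{lem:diss}(ii) then give
\[
\cE'+c\int\zeta^{16}U^{8/3}\le C\cE .
\]
If $\eps_\Gamma=0$, then $\zeta=1$. By~\eqref{poisson} and~\eqref{E-eq}, $\cE\le C\|U\|_{8/3}^2$. Hence $\cE'+c\,\cE^{4/3}\le C\cE$, and Young's inequality completes the proof.
\end{proof}

\subsection{Global existence}

We can now prove the main results.

\begin{theorem}[Fermi--Dirac statistics]\label{thm:FD}
Assume \textup{(F)} and Assumption~\ref{a:FD}. Then~\eqref{vR} has a unique solution on $[0,\infty)$ which is a bounded solution on every compact time interval. It is continuous on $[0,\infty)\times\overline\Omega$. If $\eps_\Gamma=0$, there is a constant $M_\infty$, independent of $u^0$, such that
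\[
u_1(t,x),\,u_2(t,x)\le M_\infty\qquad\text{for all $x\in\overline\Omega$ and all sufficiently large $t$.}
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:E}(ii) and~\eqref{E-eq}, $\|u\|_{5/3}$ is bounded on bounded subintervals of $[0,T_{\max})$. Since $5/3>d/2$, Propositions~\ref{prop:sup}(i) and~\ref{prop:loc} give $T_{\max}=\infty$.

Let $\eps_\Gamma=0$. The inequality $\cE'+c\,\cE^{4/3}\le C$ implies $\cE(t)\le C(1+t^{-3})$, whatever $u^0$ is. So Proposition~\ref{prop:sup} applies for $t_0\ge1$, with $K$ and $M_*$ independent of $u^0$. By its first part, $u$ is bounded on $[1,\infty)\times\Omega$. Finitely many applications of its second part bring the bound down to $M_\infty=M_*$.
\end{proof}

In case (B), a \emph{global weak solution} is a nonnegative $u$ with the following properties for every $T>0$. We have $u_k-u_k^D\in L^{5/4}(0,T;W^{1,5/4}_D)$ and $\rho\in L^2((0,T)\times\Omega)$, and~\eqref{poisson} holds with $\psi\in L^\infty(0,T;V)$. The terms $j$, $G$, $R$, $R^\Sigma$ are integrable in space and time. Equation~\eqref{weak}, with the time derivative integrated by parts and initial value $u^0$, holds for all smooth test functions that vanish near $D$ and near $t=T$.

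\begin{theorem}[Boltzmann statistics]\label{thm:B}
Assume \textup{(B)}, and let $u$ be the maximal bounded solution.
\begin{enumerate}[(i)]
\item We have $1+\log\cE(t)\le(1+\log\cE(0))\,\mathrm e^{Ct}$. If $T_{\max}<\infty$, then $\|u_1-u_2\|_r$ is unbounded on $[0,T_{\max})$ for every $r>d/2$.
\item We have $T_{\max}=\infty$ if $d=2$. The same holds if $d=3$ and $\mu_k=m_k\eps$ with positive Lipschitz functions $m_1,m_2$ on $\overline\Omega$.
\item In all cases there is a global weak solution which coincides with $u$ on $[0,T_{\max})$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) follows from Propositions~\ref{prop:E}(i), \ref{prop:sup}(i) and~\ref{prop:loc}.

(ii) Suppose that $T_{\max}<\infty$. By Proposition~\ref{prop:E}(i) and Lemma~\ref{lem:diss}(i), the quantities $\|\nabla\psi\|_2$ and $\|U\|_1$ are bounded on $[0,T_{\max})$, and $\|\rho\|_2^2$ is integrable there. We show that $w=u-u^D$ is bounded in $L^2(\Omega)$, which contradicts (i).

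We test~\eqref{weak} with $w_k/m_k$, where $m_k=1$ if $d=2$, and sum over $k$. The reaction terms are multiplied by $\sum_kw_k/m_k$. Where this factor is negative, the densities are bounded by a fixed constant. Hence the reaction terms contribute at most
\begin{equation}\label{L2-err}
\delta\|\nabla w\|_2^2+C_\delta\int U^2(1+|\nabla\psi|).
\end{equation}

Let $d=2$. Estimating the drift by Young's inequality, we obtain
\[
\ddt\|w\|_2^2+c\|\nabla w\|_2^2\le C\int U^2(1+|\nabla\psi|^2).
\]
By~\cite{Gr}, $-\nabla\cdot\eps\nabla+1$ is an isomorphism from $W^{1,p}_D$ onto $W^{-1,p}_D$ for some $p\in(2,q]$. With $1/r=1/2+1/p$, this gives
\[
\|\nabla\psi\|_p\le C(1+\|\rho\|_r)\le C\bigl(1+\|\rho\|_1^{2/p}\|\rho\|_2^{1-2/p}\bigr).
\]
By~\eqref{gn},
\[
\|U\nabla\psi\|_2^2\le\delta\|U\|_{H^1}^2+C_\delta\|\nabla\psi\|_p^{2p/(p-2)}\|U\|_2^2\le\delta\|U\|_{H^1}^2+C_\delta(1+\|\rho\|_2^2)\|U\|_2^2 .
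\]
Gronwall's lemma now bounds $\|w\|_2$.

Let $d=3$ and $\mu_k=m_k\eps$. Then
\[
j_k\cdot\nabla\frac{w_k}{m_k}=\eps(\theta_k\nabla u_k+s_ku_k\nabla\varphi)\cdot(\nabla w_k-w_k\nabla\log m_k).
\]
Up to errors of the form~\eqref{L2-err}, the integral of the sum over $k$ is therefore at least
\[
c\|\nabla w\|_2^2+\frac12\int\eps\nabla\psi\cdot\nabla(w_1^2-w_2^2).
\]
By~\eqref{poisson}, the last integral equals
\[
\int\rho(w_1^2-w_2^2)+\langle\ff,w_1^2-w_2^2\rangle-\int_\Gamma\eps_\Gamma\psi(w_1^2-w_2^2).
\]
Since $u\ge0$, we have $\rho(w_1^2-w_2^2)\ge\rho^2(u_1+u_2)-CU^2\ge-CU^2$. By~\eqref{sob}, \eqref{gn} and~\eqref{rep}, the other two terms are bounded in modulus by $\delta\|\nabla w\|_2^2+C_\delta\|U\|_2^2$. So is $\int U^2|\nabla\psi|\le C\|U\|_4^2$. Thus $\ddt\sum_k\int w_k^2/m_k\le C\|U\|_2^2$, and Gronwall's lemma applies again.

(iii) \emph{Step 1: Approximation.} Fix a function $P^*$ that satisfies (F), with $(P^*)'\ge1$ and $P^*(y)=y$ on $[0,1]$. Fix a Lipschitz function $\chi\colon[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. For $n>\max_k\sup u_k^D$, consider~\eqref{vR} with
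\[
P_k^n(y)=\theta_knP^*(y/n),\qquad G^n=\chi(U/n)\,G .
\]
This system satisfies (F) and Assumption~\ref{a:reac}. Let $u^n$ be its maximal bounded solution.

The constants in~\eqref{E-eq}, Lemma~\ref{lem:energy} and Lemma~\ref{lem:diss}(i) depend on the statistics only through~\eqref{h-prop}, the comparability of $h_1$ and $h_2$, a lower bound for $P_k'$, and the restriction of $P_k$ to $[0,\sup u_k^D]$. All of these are uniform in $n$. For the second part of~\eqref{h-prop}, note that $h_k^n(y)\ge c(y/n)^{2/3}$ for $y\ge2n$. On $\{G^n>0\}$ we have $(P_k^n)'=\theta_k$ and $\fh\le C\log U$, and nothing else about case (B) was used in Proposition~\ref{prop:E}(i). That estimate therefore holds for $u^n$, uniformly in $n$.

For fixed $n$ the estimate bounds $\|u^n\|_{5/3}$, so $u^n$ is global by Propositions~\ref{prop:sup} and~\ref{prop:loc}. If $T<T_{\max}$, then $u$ solves the $n$-th system on $[0,T]$ for large $n$. Hence $u^n=u$ there, by Proposition~\ref{prop:uniq}.

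\emph{Step 2: Compactness.} Fix any $T>0$. Uniformly in $n$, $\cE$ is bounded on $[0,T]$, while $\cD$, $\cR$ and the left-hand side of Lemma~\ref{lem:diss}(i) are bounded in $L^1(0,T)$. So $U^n$ is bounded in $L^\infty(0,T;L^1)\cap L^1(0,T;L^3)$, and hence in $L^{5/3}((0,T)\times\Omega)$ and in $L^{10/9}(0,T;L^{5/2})$. By H\"older's inequality, $\nabla u^n$ and $j^n$ are bounded in $L^{5/4}$, and $G^n$ is bounded in $L^{10/9}$, on $(0,T)\times\Omega$. The bound on $\cR$, together with $\fh\ge c\log U$, shows that $R(u^n)$ and $R^\Sigma(u^n)$ are equi-integrable.

Thus $\partial_tu^n$ is bounded in $L^1(0,T;(W^{1,5}_D)^*)$. By~\cite[Cor.~4]{Simon}, a subsequence of $u^n$ converges in $L^{5/4}(0,T;L^{6/5})$. By compactness of the trace, it also converges in $L^1((0,T)\times\Sigma)$. It follows that $\psi^n$ converges in $L^2(0,T;V)$.

\emph{Step 3: Convergence of gradients.} We use the truncation method of~\cite{BM}. Let $K>0$, and let $\Theta\in C^2$ be the identity on $[0,K]$ and constant on $[2K,\infty)$. For $n\ge2K$ the functions $v^n=\Theta(u_k^n)$ are bounded in $L^2(0,T;H^1)$ and solve
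\[
\partial_tv^n-\nabla\cdot(\theta_k\mu_k\nabla v^n+b^n)=f^n,\qquad b^n=s_k\Theta'(u_k^n)u_k^n\mu_k\nabla\varphi^n .
\]
Here $b^n$ converges in $L^2$. The term $f^n$ consists of $\Theta'(G^n-R)-\Theta''j_k^n\cdot\nabla u_k^n$ in the bulk and $-\Theta'R^\Sigma$ on $\Sigma$, so it is bounded in $L^1$. We test the difference of two such equations with $v^n-v^l$ truncated at the levels $\pm\delta$. This gives
\[
\iint_{\{|v^n-v^l|<\delta\}}|\nabla(v^n-v^l)|^2\le C_K\delta+C\iint|b^n-b^l|^2 .
\]
Hence $\nabla v^n$ is a Cauchy sequence in measure. The set $\{u_k^n>K\}$ has measure at most $C/K$, so $\nabla u^n$ converges in measure as well.

Along a further subsequence, $j^n$, $G^n$, $R(u^n)$ and $R^\Sigma(u^n)$ converge a.e.\ to the corresponding terms of the Boltzmann system. By Vitali's theorem they converge in $L^1$. A diagonal argument in $T$ completes the proof.
\end{proof}

Finally, we return to the classical solutions of~\cite{MR}. There $d=3$, $\theta_k=1$, $u^D=0$, $\varphi^D=0$, $\varphi_\Gamma=0$, and the doping does not depend on time. We extend $R$ and $R^\Sigma$ by evaluating them at $u_+$.

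\begin{corollary}\label{cor:MR}
Let the hypotheses of~\cite[Thm.~4.17]{MR} hold in addition to ours, with $G$ given by~\eqref{ava} and $0\le u^0\in W^{1,q}_D(\Omega)^2$. Then the classical solution of that theorem exists on all of $[0,T_{\max})$. In particular, it always extends to a global weak solution, and it is a global classical solution if $\mu_k=m_k\eps$ with positive Lipschitz functions $m_k$.
\end{corollary}

\begin{proof}
Testing with the negative part and using Lemma~\ref{lem:field} shows that the classical solution is nonnegative. It is therefore our bounded solution, as long as it exists.

In~\cite{MR} the system is a semilinear equation in $X=H^{\tau-1,q}_D(\Omega)$, and $W^{1,q}_D$ is the domain of the power $1-\tau/2$ of the linear part. On $[0,T]$ with $T<T_{\max}$, the densities are bounded, so $\varphi$ is bounded in $H^{1+\tau,q}_D$ by~\cite[Lem.~4.10]{MR}. The multiplier estimate in the proof of~\cite[Thm.~4.17]{MR} then bounds the drift terms in $X$ by $C\|u\|_{W^{1,q}}$. Moreover, $\|G\|_q\le C\|j\|_q\le C(1+\|u\|_{W^{1,q}})$, and $R$, $R^\Sigma$ are bounded. By~\cite[Lem.~4.13]{MR}, the whole nonlinearity is at most $C(1+\|u\|_{W^{1,q}})$ in $X$ along the solution. The singular Gronwall lemma bounds $\|u\|_{W^{1,q}}$, and the solution can be continued by~\cite[Ch.~3.3]{Henry}.
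\end{proof}

\begin{rem}\label{rem:end}
\begin{enumerate}[(i)]
\item For constant coefficients, Theorem~\ref{thm:B}(ii) allows arbitrary mobilities $\mu_k$ and arbitrary diffusivities $\theta_k\mu_k$. With the Townsend source it settles the case of unequal diffusivities left open in~\cite{He}, when there is no attachment and no gas flow.
\item For Boltzmann statistics with $d=3$ and unrelated $\mu_k$ and $\eps$, we have not proved that the global weak solution stays bounded or is unique. The obstacle is the drift term, and it is equally present for $G=0$. By Theorem~\ref{thm:B}(i), a singularity would have to be a concentration of space charge at finite free energy.
\item We do not know whether Assumption~\ref{a:FD} can be dropped from Theorem~\ref{thm:FD}. Without recombination, the production $\int U^{7/3}$ has the same homogeneity as the diffusive dissipation $\int|\nabla U^{7/6}|^2$, and our estimates do not exclude blow-up.
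\item We allow much rougher coefficients than~\cite{DR,MR}, but those papers admit more irregular contacts. As there, discontinuities of the band edges are not part of the model.
\end{enumerate}
\end{rem}

\end{document}
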